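# A Chern class proof of the splitting formula for the logarithmic double ramification cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spelier expressed the pullback of the logarithmic (twisted) double ramification cycle along the loop gluing map as a sum over the slopes at the new node. We give a short proof of this formula. Each summand is the top Chern class of an explicit vector bundle, and Spelier's expression for it follows from the Whitney formula.

## 1 Introduction

This note gives a short proof of the main theorem of [Spe25], which computes the pullback of the *logarithmic (twisted) double ramification cycle* along the loop gluing map
$$\mathrm{gl}:\mathbb M_{g,n}\to\mathbb M_{g+1,n-2}.$$
Beyond the constructions needed to state the theorem, the proof uses only cohomology and base change and the basic properties of Chern classes.

We begin by recalling the cycle and the gluing map. Section 1.3 states the formula and explains the idea of the proof.

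### 1.1 The logarithmic double ramification cycle

Let $B\in\mathbb Z^n$ have sum $k(2g-2+n)$. The double ramification cycle measures where $(\omega_C^{\log})^{-k}(\sum_i b_ip_i)$ is trivial. Holmes [Hol21] constructed it by resolving the Abel–Jacobi map on a log modification of $\overline{\mathcal M}_{g,n}$. This gives a class $\mathrm{LogDR}(B)\in\mathrm{LogCH}^g(\overline{\mathcal M}_{g,n})$. A small non-degenerate stability condition $\theta$ provides an explicit resolution [HMPPS].

Dudin [Dud15] described the zero section of a compactified Jacobian as the vanishing locus of a connecting map $p^*L\to R^1\pi_*L(-p)$. Such Brill–Noether descriptions were applied to the double ramification cycle and its logarithmic version in [HKP17, Mol22, CH24, A+26]. Section 3 proves the version we need, in which the base point may be a node.

### 1.2 Logarithmic gluing maps

Holmes and Spelier [HS23] introduced the stack $\mathbb M_{g,n}$ of log pointed curves, whose legs have lengths, and constructed logarithmic gluing maps for it. We write $\mathbb L\mathrm{ogDR}(B)$ for the pullback of $\mathrm{LogDR}(B)$ to $\mathbb M_{g,n}$.

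The pullback of this class along a separating gluing map is computed in [HS23]. The loop case is treated in [Spe25], which credits an unpublished non-logarithmic formula of Zvonkine. Herr, Holmes and Spelier [HHS26] have since proved loop theorems for log Gromov–Witten invariants, using tropical virtual classes and logarithmic Gysin maps. For the double ramification cycle they refer to [Spe25].

### 1.3 The splitting formula

Write $p=p_{n-1}$ and $q=p_n$ for the markings to be glued. The double ramification locus of the glued curve is a disjoint union of pieces, indexed by the slope $b$ along the new edge. Let $\mathbb L\mathrm{ogDR}^{\mathrm{gl}}_{A,b}$ be the contribution of the piece of slope $b$.

On the unglued curve, let $\alpha$ be the piecewise linear function with slopes $(A,b,-b)$ on the legs for which $L=(\omega^{\log})^{-k}(\alpha)$ is $\theta$-stable. Put $\delta^\theta_{A,b,-b}=\alpha(q)-\alpha(p)$.

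**Theorem A** ([Spe25, Theorem A]; Theorem 4.2 below). *Let $\theta$ be a small non-degenerate stability condition, and let $A\in\mathbb Z^{n-2}$ have sum $k(2g-2+n)$. Then $\mathrm{gl}^*\,\mathbb L\mathrm{ogDR}(A)=\sum_{b\in\mathbb Z}\mathbb L\mathrm{ogDR}^{\mathrm{gl}}_{A,b}$, and for every $b$*
$$\begin{aligned}\mathbb L\mathrm{ogDR}^{\mathrm{gl}}_{A,b}&=\mathbb L\mathrm{ogDR}(A,b,-b)\cdot\Phi\big(\max(\delta^\theta_{A,b,-b},0)\big)\\&=\mathbb L\mathrm{ogDR}(A,b,-b)\cdot\Phi\big(\max(-\delta^\theta_{A,b,-b},0)\big).\end{aligned}$$
*This class vanishes if $|b|\ge\sum_{a_i>0}a_i+|k|(2g-2+n)$.*

For $k>0$ we obtain a better bound, in which the term $|k|(2g-2+n)$ is omitted.

The idea is as follows. A trivialisation on the glued curve is a section of $L$ with prescribed values at $p$ and $q$. The obstruction to finding such a section lies in $H^1(L(-p-q))$.

Normalise $\alpha$ so that $\min(\alpha(p),\alpha(q))=0$. Then $p^*L$ and $q^*L$ have canonical sections, which never vanish together, and we prescribe these as the values. If one of them vanishes, the problem has no solution, because a nonzero section of a $\theta$-stable bundle has no zeros. So the obstruction cuts out exactly the piece of slope $b$.

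**Proposition B** (Proposition 4.5). *With this normalisation,*
$$\mathbb L\mathrm{ogDR}^{\mathrm{gl}}_{A,b}=c_{g+1}\big(R^1\pi_*L(-p-q)\big).$$

This bundle has line subbundles $q^*L$ and $p^*L$. They give the two formulas of Theorem A.

The proof in [Spe25] takes a longer route. It describes the double ramification locus by sections of $\mathbb G_{\log}$-torsors. It then uses the universal property of gluing for pierced curves, whose log structures are not fine, to identify each piece with a fibre of a map to $\mathbb G_{\log}$. Finally it compares two virtual classes on that fibre, through a partially defined map between logarithmic Jacobians. None of these steps is needed here.

We keep three elementary ideas from [Spe25]: the decomposition by slope, the cut argument that bounds the slope, and the gluing of $\alpha$ where $\alpha(p)=\alpha(q)$. All three are proved below, and no result of [Spe25] is assumed.

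Describing sheaves on a nodal curve by a line in $p^*L\oplus q^*L$ is classical; see the presentations of [AK90] and the generalised parabolic bundles of [Bho92]. The corresponding $\mathbb P^1$-bundle is used in [GZ12] to study the zero section on degenerations of torus rank one.

### 1.4 Overview of the paper

Section 2 fixes conventions and states the results we quote. Section 3 writes double ramification classes as top Chern classes. Section 4 proves Proposition B and Theorem A.

## 2 Background

### 2.1 Log structures and logarithmic Chow

We work with fine and saturated log structures, over a field with trivial log structure. Geometric points carry the induced log structure.

Let $\gamma$ be a section of $\overline{\mathsf M}^{\mathrm{gp}}_X$. Its lifts to $\mathsf M_X^{\mathrm{gp}}$ are the local generators of a line bundle $\mathcal O(-\gamma)$, and we put $\Phi(\gamma)=c_1(\mathcal O(\gamma))$. If $\gamma\geq0$, the map $\mathsf M_X\to\mathcal O_X$ gives a section $1_\gamma$ of $\mathcal O(\gamma)$. It is nonzero exactly at the points where $\gamma=0$.

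As in [HS23, §2], $\mathrm{LogCH}(X)$ is the colimit of the rational operational Chow rings of the log modifications of $X$. We prove identities of operational classes. Capping with the fundamental class gives the same identities in homological log Chow groups. For the extension of [Ful98] to stacks, see [Kre99].

### 2.2 Log pointed curves

A *strict piecewise linear function* on a log curve $C/S$ is a section $\alpha$ of $\overline{\mathsf M}^{\mathrm{gp}}_C$. Over a geometric point $s$, it is a function on the dual graph with values in $\overline{\mathsf M}^{\mathrm{gp}}_{S,s}$ and an integer slope on each edge and leg. The degree of $\mathcal O(\alpha)$ on a component is the sum of the outgoing slopes. We put
$$L_\alpha=(\omega_C^{\log})^{-k}(\alpha),$$
and call $\alpha$ *balanced* if $L_\alpha$ has multidegree $0$. This means that the outgoing slopes at each vertex $v$ sum to $k(2g(v)-2+n(v))$.

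Over $\mathbb M_{g,n}$ the markings are logarithmic sections, and leg $i$ has a length $\ell_i$. If this leg is attached to $v$ and $\alpha$ has slope $b_i$ on it, then $\alpha(p_i):=p_i^*\alpha=\alpha(v)+b_i\ell_i$. The residue trivialises $p_i^*\omega^{\log}_C$, so
$$p_i^*L_\alpha=\mathcal O(\alpha(p_i)).\tag{2.1}$$

We use only the following features of the glued log curve $C^{\mathrm{gl}}/\mathbb M_{g,n}$ of [HS23, §5].

- On underlying curves, the map $\nu:C\to C^{\mathrm{gl}}$ identifies $p$ and $q$ to a nodal section $x$.
- Away from $x$, the log structure is that of $C$.
- The new edge has length $\ell_p+\ell_q$.

Étale locally at $x$, the log structure is generated over that of the base by two elements $z_p,z_q$, whose product $t$ comes from the base and lifts the edge length [Kat00]. They give local coordinates at $p$ and $q$ respectively, which we regard as sections of $\mathsf M_C$. Since the edge has length $\ell_p+\ell_q$, the element
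$$u=\frac{t}{p^*z_p\cdot q^*z_q}\tag{2.2}$$
is a unit on the base.

Any other choice of generators is $(\lambda z_p,\mu z_q)$, with units $\lambda,\mu$ whose product comes from the base. This multiplies both numerator and denominator by $\lambda\mu=\lambda(x)\mu(x)$. So $u$ is a global unit on $\mathbb M_{g,n}$. Its value will not matter.

### 2.3 Stability conditions

We follow [HMPPS, §1.6 and §4]. A stability condition $\theta$ of degree $0$ assigns rational numbers with sum $0$ to the components of each stable curve, additively under smoothing. A *quasi-stable model* replaces some nodes by a single rational component each, and $\theta$ is $0$ on these exceptional components.

For a nonempty proper subcurve $W$, let $d(W)$ be the number of nodes joining it to its complement. A $\theta$-stable line bundle $L$ has total degree $0$, has degree $1$ on each exceptional component, and satisfies
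$$|\deg L|_W-\theta(W)|\le d(W)/2.\tag{2.3}$$
The condition $\theta$ is *non-degenerate* if semistability implies stability. It is *small* if bundles of multidegree $0$ on stable curves are stable, that is, if $|\theta(W)|<d(W)/2$ on stable curves. Small non-degenerate conditions exist for $n\ge1$ [HKP17, §2].

Let $B\in\mathbb Z^n$ have sum $k(2g-2+n)$. A *$\theta$-stable twist* of a stable log curve $C/S$ is a quasi-stable model $\widehat C$ with a strict piecewise linear function $\alpha$, having slopes $B$ on the legs, such that $L_\alpha$ is $\theta$-stable. We take $\alpha$ up to functions from $S$.

**Theorem 2.1** ([HMPPS, §4]). *For non-degenerate $\theta$, the stack of stable log curves with a $\theta$-stable twist is a log modification $\overline{\mathcal M}{}^\theta_B\to\overline{\mathcal M}_{g,n}$.*

Log modifications are monomorphisms, so a $\theta$-stable twist is unique when it exists.

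From now on $\theta$ is small and non-degenerate. Let $U_B\subset\overline{\mathcal M}{}^\theta_B$ be the open substack where the universal bundle $L_\alpha$ has multidegree $0$. Over it we have $\widehat C=C$. A balanced function is a $\theta$-stable twist, so uniqueness gives the following.

> **(U)** Given $S\to\overline{\mathcal M}{}^\theta_B$, a geometric point $s$ of $S$ maps into $U_B$ if and only if $C_s$ has a balanced function with slopes $B$ on the legs. This function is then the universal $\alpha$, up to a constant.

If $n=0$, then $k=0$ and balanced functions are constant by the maximum principle. In that case we set $\overline{\mathcal M}{}^\theta_B=U_B=\overline{\mathcal M}_g$ and $\alpha=0$, and (U) still holds.

## 3 The double ramification cycle as a Chern class

Let $U$ be an open substack of a Deligne–Mumford stack $X$ of finite type. Let $C/U$ be a family of connected nodal curves of genus $h$. Its Jacobian $J/U$ of multidegree $0$ line bundles is smooth and separated, so the unit section $e$ is a regular closed embedding of codimension $h$.

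A line bundle $L$ of multidegree $0$ on $C$ gives a section $\sigma_L$ of $J$. Put $Z(L)=\sigma_L^{-1}(e)$. If the inclusion $j:Z(L)\to X$ is closed, we obtain an operational class on $X$,
$$\mathrm{DR}_X(L):\ \xi\longmapsto j_*\,e^!(\xi|_U).$$
It commutes with base change in $X$, and it is additive when $U$ is a disjoint union of opens. It does not change when $L$ is tensored with a line bundle from $U$.

**Definition 3.1** ([Hol21], [HMPPS, §1.5–1.6]). The cycle $\mathrm{LogDR}(B)$ is the class $\mathrm{DR}_X(L_\alpha|_{U_B})$ for $X=\overline{\mathcal M}{}^\theta_B$. Its pullback to $\mathbb M_{g,n}$ is $\mathbb L\mathrm{ogDR}(B)$.

The required closedness is clear for $n=0$, and is reproved in Corollary 3.6 for $n\geq 1$.

**Remark 3.2.** In [Spe25] the same cycle is introduced by intersecting the Abel–Jacobi section with the unit of the logarithmic Jacobian. The $\theta$-compactified Jacobian is a log modification of the logarithmic Jacobian. Its pullback along the Abel–Jacobi section is $\overline{\mathcal M}{}^\theta_B$, and the unit lies in its open part $J$. Computing the intersection on this model gives Definition 3.1.

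**Lemma 3.3.** *Let $L$ be a line bundle on a connected nodal curve over an algebraically closed field. Suppose $L$ has multidegree $0$ or is $\theta$-stable. Then a nonzero section of $L$ vanishes nowhere.*

*Proof.* We claim that $\deg L|_W<d(W)$ for every nonempty proper subcurve $W$. This is clear in multidegree $0$.

In the stable case, let $W'$ be the subcurve of the stable model formed by the non-exceptional components of $W$. Then $\theta(W)=\theta(W')$. If $W'$ is empty or the whole curve, this number is $0$. Otherwise it is less than $d(W')/2\le d(W)/2$. In both cases (2.3) gives the claim.

Now let $f\neq0$ be a section, and let $W$ be the union of the components on which $f$ is not identically zero. If $W$ were proper, then $f|_W$ would have at least $d(W)$ zeros, contrary to the claim. So $f$ has finitely many zeros, and as $\deg L=0$ it has none. ∎

**Lemma 3.4.** *Let $\pi:C\to S$ be a family of connected nodal curves of genus $h$, and let $L$ be a line bundle that is fibrewise as in Lemma 3.3. Let $x$ be a section, possibly through nodes, with ideal sheaf $I_x$. Then $R^1\pi_*(I_xL)$ is a vector bundle of rank $h$ that commutes with base change. The connecting map*
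$$\partial_x:x^*L\to R^1\pi_*(I_xL)$$
*vanishes on $T\to S$ if and only if $L_T$ is pulled back from $T$.*

*Proof.* In the sequence $0\to I_xL\to L\to x_*x^*L\to0$, the last two terms are flat over $S$. Hence so is the first, and the sequence stays exact under base change. By Lemma 3.3 and Riemann–Roch, $I_xL$ has $h^0=0$ and $h^1=h$ on every fibre. Cohomology and base change gives the first assertion.

It follows that $\partial_x$ vanishes on $T$ if and only if $\pi_*L_T\to x^*L_T$ is an isomorphism. This holds if $L_T$ is a pullback. Conversely, if it holds, then $\pi^*\pi_*L_T\to L_T$ is a map of line bundles that is nonzero on every fibre. By Lemma 3.3 it is an isomorphism. ∎

**Lemma 3.5.** *Let $U\subset X$, $C/U$ and $L$ be as at the start of this section, and let $x$ be a section of $C/U$. Let $\partial:N\to F$ be a map from a line bundle to a rank $h$ bundle on $X$. Suppose that $\partial|_U$ is isomorphic to $\partial_x$ and that $\partial$ has no zeros outside $U$. Then $Z(L)$ is closed in $X$, and*
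$$\mathrm{DR}_X(L)=c_h(F\otimes N^{-1}).$$

*Proof.* By Lemma 3.4, $Z(L)$ is the zero scheme of $\partial$, so it is closed.

Apply Lemma 3.4 also to the universal line bundle on $C\times_UJ$, rigidified along $x$. This exhibits $e$ as the zero scheme of a section of a rank $h$ bundle $E$ on $J$. The map $\sigma_L$ pulls this section back to the section $\partial$ of $(F\otimes N^{-1})|_U$.

Thus $e$ is a base change of the zero section $0_E$. Both are regular embeddings of codimension $h$, so $e^!=0_E^!$ [Ful98, Theorem 6.2(c)]. Hence $e^!(\xi|_U)$ is the localised top Chern class of $\partial$ applied to $\xi$. Its pushforward is $c_h(F\otimes N^{-1})\cap\xi$ [Ful98, Proposition 14.1]. ∎

**Corollary 3.6.** *Let $L=L_\alpha$ be the universal bundle on $\pi:\widehat C\to\overline{\mathcal M}{}^\theta_B$, and let $p_i$ be any marking. Then $Z(L|_{U_B})$ is closed in $\overline{\mathcal M}{}^\theta_B$, and*
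$$\mathrm{LogDR}(B)=c_g\big(R^1\pi_*L(-p_i)\otimes p_i^*L^{-1}\big).$$

*Proof.* By Lemma 3.4, the map $\partial_{p_i}$ is defined on all of $\overline{\mathcal M}{}^\theta_B$. At each of its zeros $L$ is trivial on the fibre, so the zero lies in $U_B$. Now apply Lemma 3.5. ∎

## 4 The pullback along the loop gluing map

Fix $g\geq0$ and $n\ge2$ with $2g-2+n>0$, and fix $A\in\mathbb Z^{n-2}$ with sum $k(2g-2+n)$. Let $\theta$ be a small non-degenerate stability condition on $\overline{\mathcal M}_{g,n}$. Put
$$m_A=\sum_{a_i>0}a_i+\max(-k,0)\,(2g-2+n).$$

**Definition 4.1.** For $b\in\mathbb Z$, let $\alpha$ be the universal $\theta$-stable twist with slopes $(A,b,-b)$. We set $\delta^\theta_{A,b,-b}=\alpha(q)-\alpha(p)$. This is a piecewise linear function on $\mathbb M_{g,n}$, that is, a section of $\overline{\mathsf M}^{\mathrm{gp}}$ on a log modification.

**Theorem 4.2.** *The class $\mathrm{gl}^*\,\mathbb L\mathrm{ogDR}(A)$ is the sum of the classes $\mathbb L\mathrm{ogDR}^{\mathrm{gl}}_{A,b}$ defined in (4.1). For every $b$ and either sign,*
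$$\mathbb L\mathrm{ogDR}^{\mathrm{gl}}_{A,b}=\mathbb L\mathrm{ogDR}(A,b,-b)\cdot\Phi\big(\max(\pm\delta^\theta_{A,b,-b},0)\big).$$
*This class vanishes if $|b|\ge m_A$.*

This contains Theorem A. Averaging the two signs gives the version with $\frac12\Phi(|\delta^\theta_{A,b,-b}|)$ that is also stated in [Spe25].

### 4.1 Splitting by slope

Represent $\mathrm{LogDR}(A)$ as in Definition 3.1, on a log modification of $\overline{\mathcal M}_{g+1,n-2}$. Let $X_0\to\mathbb M_{g,n}$ be the pullback of this modification, and let $V\subset X_0$ be the preimage of $U_A$. Over $V$, the curve $C^{\mathrm{gl}}$ has a balanced function $\alpha^{\mathrm{gl}}$. Writing $L^{\mathrm{gl}}=L_{\alpha^{\mathrm{gl}}}$, we have
$$\mathrm{gl}^*\,\mathbb L\mathrm{ogDR}(A)=\mathrm{DR}_{X_0}(L^{\mathrm{gl}}).$$

The node $x$ is present in every fibre. So the slope of $\alpha^{\mathrm{gl}}$ along the new edge, oriented from $p$ to $q$, is locally constant. Let $V_b\subset V$ be the open and closed locus where it equals $b$. Only finitely many $V_b$ are nonempty, as $V$ is quasi-compact. Put
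$$\mathbb L\mathrm{ogDR}^{\mathrm{gl}}_{A,b}=\mathrm{DR}_{X_0}(L^{\mathrm{gl}}|_{V_b}).\tag{4.1}$$
This is the pushforward of the virtual class of the piece of slope $b$, as in [Spe25, §4.1]. By additivity, these classes sum to $\mathrm{gl}^*\,\mathbb L\mathrm{ogDR}(A)$.

**Lemma 4.3.** *If $b\ne0$ and $V_b$ is nonempty, then $|b|<m_A$.*

*Proof.* Take a geometric point $s$ of $V_b$, and a homomorphism $\overline{\mathsf M}_{X_0,s}\to\mathbb R_{\ge0}$ that is positive on nonzero elements. This makes $\alpha^{\mathrm{gl}}$ real-valued and all edge lengths positive. As $b\neq0$, the function takes different values at the two ends of the new edge. Let $W$ be the set of vertices where it is at least the larger of these values.

Every edge leaving $W$ has negative outgoing slope. The new edge is one of them, with slope $-|b|$. There is at least one more, because the unglued graph is connected. Summing the balancing condition over $W$ therefore gives
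$$|b|<\sum_{i\text{ attached to }W}a_i-k\sum_{v\in W}(2g(v)-2+n(v))\le m_A.$$
The last step uses that the numbers $2g(v)-2+n(v)$ are positive with total $2g-2+n$. ∎

### 4.2 Each summand is a top Chern class

Fix $b$, and write $B=(A,b,-b)$ and $\delta=\delta^\theta_B$. Choose a log modification $X\to X_0$ that maps to $\overline{\mathcal M}{}^\theta_B$. After subdividing along $\delta=0$, we may assume that at each point of $X$ either $\delta\geq0$ or $\delta\le0$. Then $\delta_\pm=\max(\pm\delta,0)$ are sections of $\overline{\mathsf M}_X$, and $1_{\delta_+}$ and $1_{\delta_-}$ have no common zero. We write $U$ and $V_b$ for the preimages of $U_B$ and $V_b$ in $X$.

Let $(\pi:\widehat C\to X,\alpha)$ be the $\theta$-stable twist. Subtract $\min(\alpha(p),\alpha(q))$ from $\alpha$, and put $L=L_\alpha$. By (2.1),
$$p^*L=\mathcal O(\delta_-),\qquad q^*L=\mathcal O(\delta_+).\tag{4.2}$$
In particular, both bundles are trivialised where $\delta=0$. Let $\varepsilon$ be the unit $(-1)^ku^{-b}$, with $u$ as in (2.2).

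**Lemma 4.4.** *We have $V_b=U\cap\{\delta=0\}$. Over $V_b$, for a suitable normalisation of $\alpha^{\mathrm{gl}}$,*
$$L^{\mathrm{gl}}=\{f\in\nu_*L:\ f(q)=\varepsilon f(p)\}.$$

*Proof.* Over a geometric point, let $v_p$ and $v_q$ be the vertices carrying $p$ and $q$. A balanced function on the glued graph, with slopes $A$ on the legs and $b$ on the new edge, is the same as a balanced function $\beta$ on the unglued graph with slopes $B$ and
$$\beta(v_q)-\beta(v_p)=b(\ell_p+\ell_q).$$
This equation says that $\beta(p)=\beta(q)$. Applying (U) to both curves gives the first assertion. It also shows that over $V_b$ we may take $\alpha^{\mathrm{gl}}$ to agree with $\alpha$ away from $x$.

Over $V_b$ we have $\alpha(p)=\alpha(q)=0$. So near $x$ the function $\alpha^{\mathrm{gl}}$ is lifted by
$$w=(z_p/p^*z_p)^b=u^b\,(z_q/q^*z_q)^{-b}.$$
The first expression lifts $\alpha$ near $p$ and has value $1$ there. The second lifts $\alpha$ near $q$ and has value $u^b$ there. The form $\eta=dz_p/z_p=-dz_q/z_q$ has residue $1$ at $p$ and $-1$ at $q$.

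Hence the local generator $w^{-1}\eta^{-k}$ of $L^{\mathrm{gl}}$ gives generators of $L$ near $p$ and $q$, with values $1$ and $\varepsilon$. Functions on $C^{\mathrm{gl}}$ are the functions on $C$ that agree at $p$ and $q$, so the second assertion follows. ∎

**Proposition 4.5.** *The sheaf $F=R^1\pi_*L(-p-q)$ is a vector bundle of rank $g+1$ on $X$, and $\mathbb L\mathrm{ogDR}^{\mathrm{gl}}_{A,b}=c_{g+1}(F)$.*

*Proof.* By Lemma 3.3, $L(-p-q)$ has no nonzero section on any fibre. So $F$ is a vector bundle of rank $g+1$ that commutes with base change. Consider the composite
$$\partial:\ \mathcal O_X\xrightarrow{\ (1_{\delta_-},\ \varepsilon 1_{\delta_+})\ }p^*L\oplus q^*L\longrightarrow F,$$
where the second arrow is the connecting map. We check the two hypotheses of Lemma 3.5 for the open set $V_b$, the bundle $L^{\mathrm{gl}}$ and the nodal section $x$.

First, over $V_b$, Lemma 4.4 gives a map of exact sequences
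$$\begin{array}{ccccccccc}0&\to&I_xL^{\mathrm{gl}}&\to&L^{\mathrm{gl}}&\to&x_*\mathcal O_{V_b}&\to&0\\&&\|&&\downarrow&&\quad\downarrow{\scriptstyle(1,\varepsilon)}\\0&\to&\nu_*L(-p-q)&\to&\nu_*L&\to&x_*(p^*L\oplus q^*L)&\to&0.\end{array}$$
Since $\nu$ is finite, comparing connecting maps identifies $\partial|_{V_b}$ with $\partial_x$.

Second, suppose $\partial$ vanishes at a geometric point $s$. Then $L$ has a section $f$ on $\widehat C_s$ with $f(p)=1_{\delta_-}(s)$ and $f(q)=\varepsilon1_{\delta_+}(s)$. At least one of these values is nonzero, so $f$ vanishes nowhere by Lemma 3.3. Hence $L$ is trivial on the fibre, and $s\in U$. Moreover both values are nonzero, so $\delta_-=\delta_+=0$ at $s$. By Lemma 4.4, $s\in V_b$. ∎

### 4.3 Proof of Theorem 4.2

Put $E=R^1\pi_*L(-p)\otimes p^*L^{-1}$. By Corollary 3.6, $c_g(E)=\mathbb L\mathrm{ogDR}(A,b,-b)$.

Push forward the sequence $0\to L(-p-q)\to L(-p)\to q_*q^*L\to0$. Using $\pi_*L(-p)=0$ and (4.2), we obtain an exact sequence of vector bundles
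$$0\to\mathcal O(\delta_+)\to F\to E\otimes\mathcal O(\delta_-)\to0.$$
The bundle $\mathcal O(\delta_+)\oplus\mathcal O(\delta_-)$ has a nowhere vanishing section, so $\Phi(\delta_+)\Phi(\delta_-)=0$. Proposition 4.5 and the Whitney formula now give
$$\mathbb L\mathrm{ogDR}^{\mathrm{gl}}_{A,b}=c_{g+1}(F)=\Phi(\delta_+)\sum_{i=0}^gc_{g-i}(E)\,\Phi(\delta_-)^i=\Phi(\delta_+)\cdot\mathbb L\mathrm{ogDR}(A,b,-b).$$
Exchanging $p$ and $q$ in this computation leaves $F$ unchanged and gives the formula with $\delta_-$.

Finally, let $|b|\ge m_A$. If $b\ne0$, the summand vanishes by Lemma 4.3. If $b=0$, then $m_A=0$, which forces $k=0$ and $A=0$. In that case $\alpha$ is constant, so $\delta=0$ and the formula gives zero. ∎

**Remark 4.6.** The class $\mathbb L\mathrm{ogDR}(A,b,-b)$ is pushed forward from a closed substack of $X$ contained in $U$. By the projection formula, $\delta$ may be replaced in Theorem 4.2 by any piecewise linear function that agrees with it over $U$. By (U), the values of $\delta$ there are determined by the balancing condition alone. So no compatibility is needed between $\theta$ and a stability condition on the glued curves.
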